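\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Capacity of Parallel Gaussian Networks with a\\ State-Cognitive Helper at High State Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three parallel Gaussian networks of Duan, Liang, Khisti and Shamai. A helper knows the interfering states noncausally, assists the receivers, and sends a message of its own. The state powers tend to infinity. For model III, with any number of users and any input powers, we determine all achievable rate tuples in which each assisted user has rate zero or at least $1.15$ bits. They are described by one family of inequalities, and are achieved by serving all receivers at once rather than in turn. For model I, which has one assisted user, we determine the entire capacity region whenever that user's signal-to-noise ratio is at least $4.922$, and show that the same formula can fail at every ratio below $e$. When the helper has no message, we determine the capacity at every ratio of at least $e$. For model II we obtain the region above $1.15$ bits under a condition on the ratio of the two users' powers. The remaining low-rate cases are left open.
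\end{abstract}

\section{Introduction}

A transmitter that knows an additive Gaussian state in advance can neutralize it at no cost \cite{Costa83}. Much less is understood when the state is known only to a helper, which does not know the message it protects. This problem has been studied for a single link \cite{Mallik08,Sun16} and for the multiple access channel \cite{Kotagiri08,Philosof11,Yang18}. Let the noise power be one, the helper's power $P_0$, and the user's power $P_1$. At infinite state power, the known bounds for a single link meet if $|P_0-P_1|\geqslant1$, and otherwise they are within $0.085$ bit \cite{Philosof11}.

Duan, Liang, Khisti and Shamai \cite{DLKS} introduced three networks in which the helper serves parallel links and also has its own receiver. Their outer bounds consist of individual-rate and sum-rate constraints, and their capacity theorems identify the places where these constraints are met. In this paper we prove converses for the curved parts of the boundary. Two constants recur: the positive root $R^*=0.7968\ldots$ nats (just under $1.15$ bits) of $R=1-e^{-2R}$, and $P^*=e^{2R^*}=4.9215\ldots$.

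Model I has one assisted link. Its capacity region was found in \cite{DLKS} for $P_1\geqslant P_0+1$. In all other cases at most two line segments of the boundary were determined. We show that the layered dirty paper scheme of \cite{DLKS} achieves the whole region for every $P_0$ once $P_1\geqslant P^*$. The constant $P^*$ cannot be replaced by a number smaller than $e$. For a helper without a message we reach $e$, which closes the single-link gap mentioned above for all $P_1\geqslant e$.

Model II adds a second link, which has no state but suffers from the helper's signal. We let its receiver decode a part of that signal, and we use the same part to help cancel the state. When $P_1<(P^*-1)P_2$, this scheme achieves every point of the capacity region with $R_1,R_2\geqslant R^*$.

Model III has $K$ links with independent states. The helper in \cite{DLKS} serves them by time sharing. For two links and finite state powers, Dikshtein, Duan, Liang and Shamai \cite{Dikshtein18} improved on time sharing by Marton coding \cite{Marton79}, and matched individual-rate bounds in some cases. We show that a Gaussian scheme of this kind is optimal for every $K$ and all input powers, as long as each of $R_1,\dots,R_K$ is zero or at least $R^*$.

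The converses have two steps. An extremal inequality first turns the rate of a user into a bound on the entropy of its interference at a lower, fictitious noise level. A less noisy output was used for a related purpose by Yang, Liang, Shamai and Poor \cite{Yang18}. The states then play the role of messages in a degraded broadcast channel with these noise levels, and the argument of Bergmans \cite{Bergmans74} applies.

Section \ref{sec:model} fixes the notation. Sections \ref{sec:I}, \ref{sec:II} and \ref{sec:III} treat the three models, and Section \ref{sec:end} states what remains open. The longer proofs are in the appendices.

\section{Channel Model}\label{sec:model}

Transmitter $k\in\{1,\dots,K\}$ maps a message $W_k$ of rate $R_k$ to a codeword $X_k\in\mathbb R^n$. The helper maps its message $W_0$ of rate $R_0$, together with all state sequences, to $X_0\in\mathbb R^n$. The codewords satisfy $|X_k|^2\leqslant nP_k$, where $P_k>0$. Receiver $k$ wants $W_k$ and observes
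\begin{equation}
Y_0=X_0+N_0,\qquad Y_k=X_0+X_k+S_k+N_k,\quad k=1,\dots,K.
\end{equation}
The entries of $N_k$ are i.i.d.\ $\cN(0,1)$ and those of $S_k$ are i.i.d.\ $\cN(0,Q_k)$. The messages are uniform, and messages, states and noises are mutually independent. Model I is the case $K=1$. Model II has $K=2$ and $S_2=0$. Model III has general $K$ and a state on every link.

Achievability refers to the average probability of error. The capacity region $\cC$ at high state power is the set of limits of achievable tuples as the powers of all states present tend to infinity. Our inner bounds hold at every state power, so the manner of taking this limit does not matter. In a converse we fix a point of $\cC$ and a sequence of codes that approaches it, along which the block length and state powers diverge and the error probability vanishes. There $o(1)$ refers to this sequence.

Logarithms are natural and $C(x)=\frac12\log(1+x)$. Every point of $\cC$ has $R_k\leqslant C(P_k)$, and we consider only nonnegative tuples with this property. For $k\geqslant1$ and $0<t\leqslant1$, put
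\begin{equation}\label{eq:phi}
j_k=\frac{e^{2R_k}-1}{P_k}\in[0,1],\qquad
\phi_k(t)=\frac{e^{2R_k}}{1-(1-t)j_k}.
\end{equation}
We call $t$ a \emph{level}. For a random vector $B$ in $\mathbb R^n$ we write $h_t(B)=\frac1nh(B+\sqrt t\,G)$, where $G$ is an independent standard Gaussian vector. The conditional version is $h_t(B|\Omega)$.

\section{Model I: $K=1$}\label{sec:I}

We recall the known inner bound, develop the converse tools for all three models, and then compare the bounds.

\subsection{Inner Bound}

Suppose that the helper spends power $P$ on state cancelation. Define $\Gamma(P)=C(\min\{P,P_1\})$ if $P=0$ or $|P-P_1|\geqslant1$. Otherwise let
\begin{equation}\label{eq:param}
t=\frac{1+P_1-P}{2}\in(0,1),\qquad \beta=\frac{t^2}{P},
\end{equation}
and define $\Gamma(P)$ by
\begin{equation}\label{eq:Gamma}
e^{2\Gamma(P)}=1+\frac{P_1}{1+\beta}=\frac{(t+\beta)^2}{\beta(1+\beta)}
=\frac{(P_1+1-t)^2}{P_1+(1-t)^2}\geqslant P_1 .
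\end{equation}

\begin{proposition}[{\cite[Sections 3 and 5.1]{DLKS}}]\label{prop:innerI}
In model I, $\cC$ contains the set $\cR_{\rm I}$ of pairs such that, for some $P\in[0,P_0]$,
\[
R_0\leqslant\frac12\log\frac{1+P_0}{1+P},\qquad R_1\leqslant\Gamma(P).
\]
\end{proposition}

The number $\beta$ is the power of the interference that is left after dirty paper coding.

\subsection{Outer Bound}

For $0<p<1$ and $u>0$, let
\[
\ell(p)=\frac{-\log(1-p)}{p}-1,\qquad \psi(u)=\frac{\log(1+u)}{u}=\int_0^1\frac{dr}{1+ru}.
\]
The function $\ell$ increases from $0$ to $\infty$. The function $\psi$ is convex and decreases from $1$ to $0$.

\begin{lemma}\label{lem:ext}
Let $X$ and $B$ be independent random vectors in $\mathbb R^n$ with finite second moments and $\E|X|^2\leqslant nP$. Let $0<R\leqslant C(P)$ and $0<t<1$, and define $p$ and $u$ by
\begin{equation}\label{eq:pu}
p=1-e^{-2R},\qquad \frac1{1+u}=1-(1-t)\frac{e^{2R}-1}{P}.
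\end{equation}
If $\ell(p)\geqslant\psi(u)$, then
\[
h_1(X+B)-h_1(B)\leqslant R+\frac pu\bigl[h_1(B)-h_t(B)-C(u)\bigr].
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:ext}.
\end{proof}

For white Gaussian $X$, this follows from Costa's entropy power inequality \cite{Costa85}. The functional behind the lemma was studied for the Z-interference channel by Costa, Nair, Ng and Wang \cite{CNNW}. Liu \cite{Liu22} showed that its maximizers need not be Gaussian, and conjectured Gaussian optimality in the regime where power control is not needed. We use the lemma as a tool and prove it in full.

Call a level $t<1$ \emph{admissible} for user $k$ if $\ell(p)\geqslant\psi(u)$ holds with $(R,P)=(R_k,P_k)$ in \eqref{eq:pu}. By convention, $t=1$ is always admissible, and so is every level when $R_k=0$. Raising a positive rate preserves admissibility. Since $\ell(1-e^{-2R^*})=1$, every level is admissible when $R_k\geqslant R^*$.

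\begin{corollary}\label{cor:code}
In any of the three models, let $t$ be admissible for user $k$. Then
\begin{equation}\label{eq:gap}
h_1(X_0+S_k)-h_t(X_0+S_k)\geqslant-\tfrac12\log\bigl(1-(1-t)j_k\bigr)-o(1).
\end{equation}
If link $k$ has a state, then also
\begin{equation}\label{eq:d}
d_k(t):=\tfrac1nh(S_k)-h_t(X_0+S_k)\geqslant\tfrac12\log\phi_k(t)-o(1).
\end{equation}
\end{corollary}
\begin{proof}
Fano's inequality gives $\frac1nh(Y_k)-h_1(X_0+S_k)\geqslant R_k-o(1)$. Hence \eqref{eq:gap} follows from Lemma \ref{lem:ext}; it is trivial if $t=1$ or $R_k=0$. The average variance of the entries of $Y_k$ is at most $(\sqrt{Q_k}+\sqrt{P_0})^2+P_k+1$. Thus $\frac1nh(Y_k)\leqslant\frac1nh(S_k)+o(1)$ and $d_k(1)\geqslant R_k-o(1)$. Adding \eqref{eq:gap} gives \eqref{eq:d}.
\end{proof}

We next bound what the helper can supply. Let $v(t|\Omega)=e^{2h_t(X_0|\Omega)}/(2\pi e)$, and write $v(t)$ when there is no conditioning. Suppose that $\Omega$ is independent of $S_k$. Then
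\[
h(S_k|X_0+\sqrt t\,G,\Omega)\leqslant h(X_0+S_k+\sqrt t\,G),
\]
so $I(S_k;X_0+\sqrt t\,G|\Omega)\geqslant nd_k(t)$. This is the first of the following three facts. The second is the conditional entropy power inequality, and the third is Fano's inequality at receiver $0$.
\begin{align}
v(t|\Omega)&\geqslant e^{2d_k(t)}\,v(t|\Omega,S_k),\label{eq:F1}\\
v(t|\Omega)-t&\geqslant v(t'|\Omega)-t'\geqslant0\qquad(t\geqslant t'>0),\label{eq:F2}\\
v(1|W_0)&\leqslant e^{-2R_0}v(1)+o(1),\qquad v(1)\leqslant1+P_0.\label{eq:F3}
\end{align}

\begin{proposition}\label{prop:outerI}
In model I, every point of $\cC$ satisfies, at each admissible level $t$,
\[
1-t+t\phi_1(t)\leqslant(1+P_0)e^{-2R_0}.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:F1} and \eqref{eq:F2}, $v(1|W_0)\geqslant1-t+v(t|W_0)\geqslant1-t+te^{2d_1(t)}$. Now apply \eqref{eq:d} and \eqref{eq:F3}.
\end{proof}

The level $t=1$ gives the sum-rate bound of \cite{DLKS}. The level that matches the inner bound is the one in \eqref{eq:param}. When that level is not admissible, the next lemma replaces it by two levels, one on each side.

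\begin{lemma}\label{lem:two}
Let $\frac12\leqslant t<1$ and $\beta>0$ satisfy $1+1/\beta\geqslant e/t^2$, and put
\[
s=\min\Bigl\{\frac15,\ \frac{1-t^2}{e-t^2}\Bigr\}.
\]
Let $A$ and $B$ be arbitrarily dependent random vectors in $\mathbb R^n$ with finite second moments and $\E|A-B|^2\leqslant nt^2/\beta$. Then, for at least one $r\in\{s,1\}$,
\[
\frac1nh(A)-h_r(B)\leqslant\frac12\log\frac{(t+\beta)^2}{\beta(r+\beta)}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:two}.
\end{proof}

\subsection{Capacity Region}

\begin{theorem}\label{th:I}
In model I, if $P_1\geqslant P^*$, then $\cC=\cR_{\rm I}$ for every $P_0$.

For arbitrary $P_1$, let $0<P\leqslant P_0$ and $|P-P_1|<1$. If the level $t$ in \eqref{eq:param} is admissible at rate $\Gamma(P)$, then $\Gamma(P)$ is the largest $R_1$ that is achievable together with $R_0=\frac12\log\frac{1+P_0}{1+P}$.
\end{theorem}
\begin{proof}
We begin with the second claim. At $R_1=\Gamma(P)$, \eqref{eq:Gamma} gives
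\begin{equation}\label{eq:phiG}
j_1=\frac1{1+\beta},\qquad \phi_1(r)=\frac{(t+\beta)^2}{\beta(r+\beta)},\qquad 1-t+t\phi_1(t)=1+P.
\end{equation}
A larger $R_1$ keeps $t$ admissible and strictly increases $\phi_1(t)$, which contradicts Proposition \ref{prop:outerI}.

For the first claim, take $(R_0,R_1)\in\cC$ and define $P\in[0,P_0]$ by $1+P=(1+P_0)e^{-2R_0}$. We must show $R_1\leqslant\Gamma(P)$. We have $R_1\leqslant C(P_1)$, and the level $t=1$ gives $R_1\leqslant C(P)$. This settles the cases $P=0$ and $|P-P_1|\geqslant1$. In the remaining case, \eqref{eq:Gamma} gives $\Gamma(P)\geqslant\frac12\log P_1\geqslant R^*$, so the second claim applies.
\end{proof}

For every $P_1$, the second claim covers all sufficiently small $t$, because $u\to\infty$ as $t\to0$. Hence, whenever $P_0\geqslant P_1+1$, the known segment $R_1=C(P_1)$ of the boundary continues into an explicit arc.

When the helper has no message, Lemma \ref{lem:two} takes us further.

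\begin{theorem}\label{th:helper}
In model I with $R_0=0$, if $P_1\geqslant e$, then the capacity is $\Gamma(P_0)$ for every $P_0$. In particular, for $|P_0-P_1|<1$ it equals
\[
\frac12\log\left(1+\frac{4P_0P_1}{4P_0+(1+P_1-P_0)^2}\right).
\]
\end{theorem}
\begin{proof}
Only $|P_0-P_1|<1$ needs an argument. Take $t$ and $\beta$ from \eqref{eq:param} with $P=P_0$. Then $1+1/\beta=(P_1+(1-t)^2)/t^2\geqslant e/t^2$. At rate $\Gamma(P_0)$ and level $r$, the number $u$ in \eqref{eq:pu} therefore satisfies
\begin{equation}\label{eq:ur}
\frac1{1+u}=\frac{r+\beta}{1+\beta}\leqslant r+\frac{(1-r)t^2}{e}.
\end{equation}

\emph{Case 1: $t\leqslant\frac12$.} With $r=t$, the right side of \eqref{eq:ur} is at most $\frac12+\frac1{8e}$. So $u>0.83$ and $\psi(u)<0.73$. The last fraction in \eqref{eq:Gamma} increases with $P_1\geqslant1$ and decreases with $t$. Hence $e^{2\Gamma(P_0)}\geqslant(e+\frac12)^2/(e+\frac14)>3.48$ and $\ell(p)>0.74$. The level $t$ is admissible, and Theorem \ref{th:I} applies.

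\emph{Case 2: $t>\frac12$.} Let $s$ be as in Lemma \ref{lem:two}. With $r=s$, \eqref{eq:ur} gives $u\geqslant e-1$, while \eqref{eq:Gamma} gives $p\geqslant1-1/e$. Since $\ell(1-1/e)=\psi(e-1)=1/(e-1)$, the level $s$ is admissible. Suppose that some $R_1>\Gamma(P_0)$ is achievable. By \eqref{eq:d} and \eqref{eq:phiG}, eventually
\[
d_1(r)>\frac12\log\frac{(t+\beta)^2}{\beta(r+\beta)}\qquad\text{for both }r=s\text{ and }r=1.
\]
Since $P_0=t^2/\beta$, this contradicts Lemma \ref{lem:two} for $A=S_1$ and $B=X_0+S_1$.
\end{proof}

Some hypothesis on $P_1$ is necessary in the first claim of Theorem \ref{th:I}.

\begin{proposition}\label{prop:low}
In model I, if $P_1<\min\{e,1+P_0\}$, then $\cC$ is strictly larger than $\cR_{\rm I}$.
\end{proposition}
\begin{proof}
In the range of \eqref{eq:param} we have $e^{2\Gamma(P)}=(P+t)^2/(P+t^2)<1+P$. Thus $\Gamma(P)=C(P)$ only if $P=0$ or $P\leqslant P_1-1$. Consequently, the points of $\cR_{\rm I}$ on the line $R_0+R_1=C(P_0)$ have $R_1\leqslant\max\{0,\frac12\log P_1\}$.

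Put $q=\min\{e,1+P_0\}$. For a fraction $P_1/q$ of the time, let transmitter $1$ use power $q$ and apply Proposition \ref{prop:innerI} with $P=q-1$. For the rest of the time, send only $W_0$. The resulting point lies on the same line and has $R_1=\frac{P_1}{2q}\log q$. This exceeds the preceding bound, because $q>1$ and $(\log x)/x$ increases on $(0,e]$.
\end{proof}

\section{Model II: $K=2$}\label{sec:II}

\subsection{Inner and Outer Bounds}

One coding lemma serves both this model and the next. The helper sends $X_0=U_0+Z$. The signal $U_0$ carries $W_0$ and has a spare rate $R'$, which the helper uses to adapt it to the states. The signal $Z$ reduces the interference at receiver $k$ to a decodable sequence plus a residual $B_k$. The scheme extends those of \cite{DLKS,Dikshtein18}.

\begin{lemma}\label{lem:code}
Let $k$ range over the links that have a state. Let $Z$ and the $B_k$ be centered, jointly Gaussian scalars with variances $\beta_0\leqslant P_0$ and $\beta_k$. For a nonempty set $\cA$ of such links, let $\Sigma_\cA$ be the covariance matrix of $(B_k-Z)_{k\in\cA}$. A tuple is achievable in model III if, for some $R'\geqslant0$ and all $k$ and $\cA$,
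\begin{gather}
R_0+R'\leqslant\frac12\log\frac{1+P_0}{1+\beta_0},\qquad R_k\leqslant C\Bigl(\frac{P_k}{1+\beta_k}\Bigr),\label{eq:c1}\\
\prod_{k\in\cA}e^{2R_k}(1+\beta_k)\leqslant
\min\Bigl\{e^{2R'}\det\Sigma_\cA,\ \det\bigl(\Sigma_\cA+(P_0-\beta_0)\mathbf 1\mathbf 1^{\mathsf T}\bigr)\Bigr\}.\label{eq:c2}
\end{gather}
The same holds in model II if, in addition,
\begin{equation}\label{eq:c3}
R_2\leqslant C\Bigl(\frac{P_2}{1+\beta_0}\Bigr),\qquad R_0+R'+R_2\leqslant\frac12\log\frac{1+P_0+P_2}{1+\beta_0}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:code}.
\end{proof}

Put $\bar v=e^{-2R_0}\min\{1+P_0,\ (1+P_0+P_2)e^{-2R_2}\}$. Let $\cR_{\rm II}$ be the set of triples such that
\begin{equation}\label{eq:RII}
t\phi_1(t)\leqslant\min\bigl\{\bar v-1+t,\ \bar v\,(1-(1-t)j_2)\bigr\}\qquad\text{for all }t\in(0,1].
\end{equation}

\begin{proposition}\label{prop:outerII}
In model II, every point of $\cC$ with $R_1,R_2\geqslant R^*$ lies in $\cR_{\rm II}$.
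\end{proposition}
\begin{proof}
Fano's inequality at receiver $2$ gives $v(1)\leqslant(1+P_0+P_2)e^{-2R_2}+o(1)$. By \eqref{eq:F3}, $v(1|W_0)\leqslant\bar v+o(1)$. As in Proposition \ref{prop:outerI}, $v(t|W_0)\geqslant t\phi_1(t)-o(1)$, so \eqref{eq:F2} gives the first bound in \eqref{eq:RII}.

The quantity $n[h_1(X_0)-h_t(X_0)]$ is the mutual information between the added noise of variance $1-t$ and the output. That noise is independent of $W_0$, so conditioning on $W_0$ cannot decrease it. By \eqref{eq:gap} for user $2$, we get $v(t|W_0)\leqslant(1-(1-t)j_2)\,v(1|W_0)+o(1)$. This gives the second bound.
\end{proof}

\begin{proposition}\label{prop:innerII}
Every point of $\cR_{\rm II}$ with $j_1P_2>1$ is achievable in model II.
\end{proposition}
\begin{proof}
Lowering the rates slightly, we may assume $j_1,j_2<1$. Define $b_0,b_1>0$ and $R'\geqslant0$ by
\[
1+b_0^2=\min\{\bar v,1/j_2\},\qquad b_1^2=\min\{1/j_1-1,\ 1/b_0^2\},\qquad e^{2R'}=\frac{\bar v}{1+b_0^2}.
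\]
Take $Z=-b_0G$ and $B_1=b_1G$ for one standard Gaussian $G$. Then $\Sigma=(b_0+b_1)^2$, and \eqref{eq:c1} and \eqref{eq:c3} hold by construction.

The right side of \eqref{eq:RII} equals $e^{2R'}(t+b_0^2)$. Choose $t=b_0b_1\leqslant1$. Either $t=1$ or $1+b_1^2=1/j_1$, and in both cases $(t+b_1^2)\phi_1(t)=e^{2R_1}(1+b_1^2)$. Therefore
\[
e^{2R_1}(1+b_1^2)\leqslant e^{2R'}\frac{(t+b_0^2)(t+b_1^2)}{t}=e^{2R'}\Sigma .
\]
For \eqref{eq:c2} it remains to show $e^{2R'}\Sigma\leqslant\Sigma+P_0-b_0^2$. This is clear if $R'=0$. If $R'>0$, the first inequality in \eqref{eq:c3} is an equality, so the second gives $e^{2R'}\leqslant1+(P_0-b_0^2)/(1+b_0^2+P_2)$. This suffices, because $\Sigma=b_0^2+2t+b_1^2\leqslant b_0^2+1+1/j_1\leqslant1+b_0^2+P_2$.
\end{proof}

\subsection{Capacity Region}

\begin{theorem}\label{th:II}
In model II, let $P_1<(P^*-1)P_2$. A triple with $R_1,R_2\geqslant R^*$ lies in $\cC$ if and only if it lies in $\cR_{\rm II}$.
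\end{theorem}
\begin{proof}
Here $j_1P_2\geqslant(P^*-1)P_2/P_1>1$, so Propositions \ref{prop:outerII} and \ref{prop:innerII} both apply.
\end{proof}

\begin{remark}
For $R_0=0$ and $R_2=C(P_2)$, condition \eqref{eq:RII} becomes $e^{2R_1}\leqslant\bar v(1+P_1)/(\bar v+P_1)$ with $\bar v=1+P_0/(1+P_2)$. This bound on $R_1$ tends to $C(P_1)$ as $P_0\to\infty$. The corresponding endpoint in \cite[Theorem 4]{DLKS} tends to $C(P_1/(P_2+2))$.
\end{remark}

\section{Model III: General $K$}\label{sec:III}

\subsection{Inner and Outer Bounds}

Each user now receives its own level. For $\mathbf t\in(0,1]^K$, put
\[
\Phi(\mathbf t)=\int_0^1\prod_{k:\,t_k>s}\phi_k(t_k)\,ds,
\]
where an empty product equals one. Let $\cR_{\rm III}$ be the set of tuples such that
\begin{equation}\label{eq:RIII}
e^{2R_0}\,\Phi(\mathbf t)\leqslant1+P_0
\end{equation}
for all $\mathbf t\in(0,1]^K$. The choice $\mathbf t=(1,\dots,1)$ is the sum-rate bound of \cite{DLKS}.

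\begin{proposition}\label{prop:outerIII}
In model III, every point of $\cC$ satisfies \eqref{eq:RIII} whenever each $t_k$ is admissible for user $k$.
\end{proposition}
\begin{proof}
Label the users so that $1=t_0\geqslant t_1\geqslant\dots\geqslant t_K>t_{K+1}=0$, and put $v_k=v(t_k|W_0,S_1,\dots,S_k)$. By \eqref{eq:F2} and \eqref{eq:F1},
\[
v_{k-1}\geqslant t_{k-1}-t_k+e^{2d_k(t_k)}v_k,\qquad v_K\geqslant t_K .
\]
Iterating and using \eqref{eq:d}, we obtain
\[
v_0\geqslant\sum_{k=0}^K(t_k-t_{k+1})\prod_{i=1}^k\phi_i(t_i)-o(1)=\Phi(\mathbf t)-o(1).
\]
The claim follows from \eqref{eq:F3}.
\end{proof}

\begin{proposition}\label{prop:innerIII}
Every point of $\cR_{\rm III}$ is achievable in model III.
\end{proposition}
\begin{proof}
See Appendix \ref{app:III}. The covariance matrix for Lemma \ref{lem:code} is built from a vector $\mathbf t$ that maximizes $\Phi$.
\end{proof}

\subsection{Capacity Region}

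Every level is admissible at rate zero and at rates of at least $R^*$. The two propositions therefore give the following theorem, which has no condition on $K$, on the input powers or on $R_0$.

\begin{theorem}\label{th:III}
In model III, suppose that each of $R_1,\dots,R_K$ is zero or at least $R^*$. Then $(R_0,\dots,R_K)\in\cC$ if and only if $R_k\leqslant C(P_k)$ for all $k$ and \eqref{eq:RIII} holds for all $\mathbf t\in(0,1]^K$.
\end{theorem}

The inner bound also reaches the sum-rate bound with small user powers, whatever the size of the rates.

\begin{corollary}
In model III with $R_0=0$, the sum capacity is $C(P_0)$ if, for all $k\geqslant1$,
\[
P_k\geqslant K(1+1/P_0)\bigl((1+P_0)^{1/K}-1\bigr).
\]
\end{corollary}
\begin{proof}
The converse is the case $\mathbf t=(1,\dots,1)$. For achievability take $R_k=C(P_0)/K$, so that $Kj_k\leqslant P_0/(1+P_0)$. Bernoulli's inequality gives $\phi_k(t)^K\leqslant(1+P_0)^2/(1+tP_0)$, and hence $1-t+t\phi_k(t)^K\leqslant1+P_0$. By H\"older's inequality,
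\[
\Phi(\mathbf t)\leqslant\prod_k\bigl(1-t_k+t_k\phi_k(t_k)^K\bigr)^{1/K}\leqslant1+P_0.\qedhere
\]
\end{proof}

For example, with $K=2$ and $P_0=99$ it is enough that $P_1=P_2=18.2$. For equal powers, the time-sharing condition in \cite[Theorem 6]{DLKS} requires $50$.

\section{Conclusion}\label{sec:end}

We determined the capacity regions of the three helper networks at rates above $R^*$, with a condition on $P_1/P_2$ in model II. For model I this gives the whole region when $P_1\geqslant P^*$. These results fall short of a solution for all parameters. In particular, we do not know whether $\cC=\cR_{\rm I}$ when $e\leqslant P_1<\min\{P^*,1+P_0\}$. Theorem \ref{th:helper} confirms the endpoint $R_0=0$ in that range, and Proposition \ref{prop:low} shows that $e$ would be the exact threshold. The obstacle is that a positive $R_0$ constrains the entropy power $v(1|W_0)$, whereas Lemma \ref{lem:two} needs a power constraint.

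\appendix
\bigskip
\noindent{\Large\textbf{Appendix}}

\section{Proof of Lemma \ref{lem:ext}}\label{app:ext}

We first list three facts that are used here and in Appendix \ref{app:two}. For random vectors we write $\ip{U}{U'}=\E[U\cdot U']$ and $\|U\|^2=\ip UU$.

\emph{(a) Smoothing.} Let $V=B+\sqrt r\,G$, where $B$ has a finite second moment. The density $f_V$ is smooth and positive, and the score $\rho_V=-\nabla\log f_V$ grows at most linearly \cite[Proposition 2]{PW16}. We identify $\rho_V$ with the random vector $\rho_V(V)=\E[G|V]/\sqrt r$, and write $J(V)=\|\rho_V\|^2\leqslant n/r$. We have $\ip{\rho_V}{V}=n$. For independent summands, $\rho_{U+U'}=\E[\rho_U|U+U']$ whenever $J(U)<\infty$. We also use de Bruijn's identity $\partial_rh(V)=J(V)/2$ and Stam's inequality $n/J(V+\sqrt\delta\,G')\geqslant n/J(V)+\delta$; see \cite{DCT91}.

\emph{(b) Compactness.} Along a weakly convergent sequence with bounded second moments, differential entropy is upper semicontinuous, second moments are lower semicontinuous, and entropy after Gaussian smoothing is continuous. This yields maximizers, as in \cite{GengNair14}.

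\emph{(c) Envelopes.} Let $F^*$ be a finite supremum of affine functions on an open convex parameter set. A limit of slopes along a maximizing sequence is a subgradient of $F^*$. Along a $C^1$ path, $F^*$ is locally Lipschitz. Wherever it is differentiable along the path, its derivative is the inner product of the velocity with any subgradient.

\medskip
\emph{Step 1: Reformulation.} Absorb noise of variance $t$ into $B$ and divide all vectors by $\sqrt{1-t}$. Put $V=B+G$, $Y=X+V$, $\Psi=h(V)-h(B)\geqslant0$, and
\[
F=h(Y)-h(V)-\frac{\|X\|^2}{2\kappa}-M\Psi,\qquad M=\frac pu,\quad\kappa=\frac{1+u}{u(1-p)}.
\]
The power constraint becomes $\|X\|^2\leqslant np\kappa$. Let $F^*$ be the supremum of $F$ over all independent $X,B$ with finite second moments and $h(B)>-\infty$, with no power constraint. It suffices to prove that, whenever $\ell(p)\geqslant\psi(u)$,
\begin{equation}\label{eq:goal}
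F^*\leqslant F^\circ:=\frac n2\bigl[-\log(1-p)-p-M\log(1+u)\bigr]=\frac{np}2\bigl[\ell(p)-\psi(u)\bigr].
\end{equation}
Since $h(Y)-h(V)\leqslant nC(\|X\|^2/n)$, we have
\begin{equation}\label{eq:crude}
F^*\leqslant n\sup_{q\geqslant0}\bigl[C(q)-q/(2\kappa)\bigr]<\infty .
\end{equation}
By (b), the functional $F-\frac\epsilon2\|B\|^2$ has a maximizer for each $\epsilon>0$. Its maximum tends to $F^*$ as $\epsilon\to0$. So these maximizers form a maximizing sequence for $F$, with $\epsilon\|B\|^2\to0$ and with $\|X\|$ and $\Psi$ bounded. In Steps 2--5, $(X,B)$ is such a maximizer and $o(1)$ refers to $\epsilon\to0$. Write
\[
\rho=\rho_V,\qquad \bar\rho=\E[\rho_Y|V],\qquad z=\rho-\bar\rho .
\]

\emph{Step 2: Variations of $X$.} For $Y_c=cX+V$ we have $D(Y_c\|Y)\leqslant(c-1)^2\|X\|^2/2$. Thus
\[
h(Y_c)\geqslant-\E\log f_Y(Y_c)-(c-1)^2\|X\|^2/2,
\]
with equality at $c=1$. Optimality gives $\ip{\rho_Y}{X}=\|X\|^2/\kappa$. Since $\ip{\rho}{V}=\ip{\rho_Y}{Y}=n$, this is the first relation below. The second follows by adding a small independent Gaussian vector to $X$.
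\begin{equation}\label{eq:X1}
\ip zV=\|X\|^2/\kappa,\qquad \|\rho\|^2-\ip z\rho=J(Y)\leqslant n/\kappa .
\end{equation}
The vector $\bar\rho$ is centered and independent of $X$, and $\|\rho_Y\|^2=\ip{\bar\rho}{\rho}$. Expanding $\|\rho_Y-\bar\rho-X/\kappa\|^2\geqslant0$ therefore gives
\begin{equation}\label{eq:X2}
\ip z\rho-\|z\|^2\geqslant\ip zV/\kappa .
\end{equation}

\emph{Step 3: Variations of $B$.} Define
\[
\Lambda(b)=\E\bigl[\log f_Y(b+G+X)-(1+M)\log f_V(b+G)\bigr]+\tfrac\epsilon2|b|^2 .
\]
If $B$ is replaced by $B'$, with outputs $V'$ and $Y'$, the penalized objective equals
\[
Mh(B')-\E\Lambda(B')-\frac{\|X\|^2}{2\kappa}+\bigl[(1+M)D(V'\|V)-D(Y'\|Y)\bigr].
\]
The bracket is nonnegative by data processing, and it vanishes at $B'=B$. Hence $B$ maximizes $Mh(B')-\E\Lambda(B')$. By the Gibbs variational principle, $f_B\propto e^{-\Lambda/M}$. In particular, $M\rho_B=\E[z+M\rho+\epsilon V|B]$ is square integrable.

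On square-integrable vector functions of $V$, define $L\varphi=\varphi-\E[\,\E[\varphi|B]\,|V]$. This operator is self-adjoint, its spectrum lies in $[0,1]$, and $LV=\rho$. Conditioning the formula for $M\rho_B$ on $V$ gives
\begin{equation}\label{eq:EL}
(I-L)(z+\epsilon V)=ML^2V .
\end{equation}
Let $m$ be the spectral measure of $V$, so that $\ip{V}{f(L)V}=\int f(x)\,dm(x)$. Projecting \eqref{eq:EL} on the kernel of $I-L$ shows $m(\{1\})=0$. Put $y=x/(1-x)$ and $d\nu=xy\,dm$, and let $|\nu|$ be the total mass of $\nu$. By \eqref{eq:EL}, $z+\epsilon V$ equals $ML^2(I-L)^{-1}V$ plus a vector in that kernel. Since $\epsilon\|V\|^2\to0$ and $\|z\|\leqslant2\sqrt n$,
\[
\ip zV=M|\nu|+o(1),\quad \ip z\rho=M\!\int\! x\,d\nu+o(1),\quad \|z\|^2\geqslant M^2\!\int\! xy\,d\nu-o(1).
\]
Also $\|\rho\|^2=\int(1-x)\,d\nu$. With $g(y)=y(1-My)/(1+y)$, relations \eqref{eq:X1} and \eqref{eq:X2} become
\begin{equation}\label{eq:spec}
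\frac{\|X\|^2}{\kappa}=M|\nu|+o(1),\quad
\int\frac{1-My}{1+y}\,d\nu\leqslant\frac n\kappa+o(1),\quad
\int g\,d\nu\geqslant\frac{|\nu|}{\kappa}-o(1).
\end{equation}

\emph{Step 4: A lower bound on $\Psi$.} For $0<r<1$, write $V=V_r+\sqrt{1-r}\,G_2$ with $V_r=B+\sqrt r\,G_1$. Let $\varphi$ be a square-integrable function of $V$, and put $\chi=\E[\varphi|V_r]=\E[\varphi|B,G_1]$. The maximal correlation of $G_1$ and $G$ is $\sqrt r$. Applying this conditionally on $B$ gives
\[
\|\chi\|^2\leqslant\|\E[\varphi|B]\|^2+r\|\varphi-\E[\varphi|B]\|^2=\ip{\varphi}{(I-(1-r)L)\varphi}.
\]
Moreover, $J(V_r)\geqslant2\ip{\rho_{V_r}}{\chi}-\|\chi\|^2$ and $\ip{\rho_{V_r}}{\chi}=\ip\rho\varphi$. The choice $\varphi=(I-(1-r)L)^{-1}\rho$ yields $J(V_r)\geqslant\int x^2/(1-(1-r)x)\,dm$. Integrating over $r$,
\begin{equation}\label{eq:Psi}
2\Psi\geqslant\int x\log(1+y)\,dm=\int\psi(y)\,d\nu .
\end{equation}

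\emph{Step 5: Bounds on the slopes.} We have
\[
\ell\Bigl(\frac1{2+u}\Bigr)=(2+u)\log\Bigl(1+\frac1{1+u}\Bigr)-1<\frac1{1+u}<\psi(u).
\]
So the hypothesis implies $p(2+u)>1$, which is equivalent to $g'(u)<0$. The function $g$ is concave and $g(u)=1/\kappa$. The last relation in \eqref{eq:spec} therefore gives $\int(y-u)\,d\nu\leqslant o(1)$. It follows that $\int f\,d\nu\geqslant f(u)|\nu|-o(1)$ for each convex decreasing $f$. Apply this to $\psi$ in \eqref{eq:Psi}, and to $(1-My)/(1+y)$ in \eqref{eq:spec}. The result is
\begin{equation}\label{eq:slopes}
2M\Psi\geqslant\psi(u)\frac{\|X\|^2}{\kappa}-o(1),\qquad \frac{\|X\|^2}{\kappa}\leqslant np+o(1).
\end{equation}

\emph{Step 6: Integration.} The functional $F$ is affine in $(M,1/\kappa)$. By (c) and by direct differentiation, almost everywhere along a path,
\[
2\,dF^*=\frac{\|X\|^2}{\kappa}\,d\log\kappa-2\Psi\,dM,\qquad
2\,dF^\circ=np\bigl[d\log\kappa-\psi(u)\,d\log M\bigr].
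\]
Here $\|X\|^2$ and $\Psi$ denote subsequential limits as $\epsilon\to0$.

First follow the curve $\ell(p)=\psi(u)$, with $u$ decreasing from $\infty$ to $0$. Then $M$ increases from $0$ to $\infty$ and $F^\circ=0$, so $d\log\kappa=\psi(u)\,d\log M$. The first bound in \eqref{eq:slopes} gives $dF^*\leqslant0$. At the start of the curve $\kappa\to1$, and the right side of \eqref{eq:crude} tends to zero. Thus \eqref{eq:goal} holds on the curve.

Any other pair with $\ell(p)\geqslant\psi(u)$ is reached from the curve by increasing $u$ with $M$ fixed. On this path the hypothesis persists and $\kappa=1/g(u)$ increases. The second bound in \eqref{eq:slopes} gives $dF^*\leqslant dF^\circ$. This proves \eqref{eq:goal}.\qed

\section{Proof of Lemma \ref{lem:two}}\label{app:two}

We may assume $h(A)>-\infty$. Write
\[
D_r=\tfrac1nh(A)-h_r(B),\qquad J_r=\tfrac1nJ(B+\sqrt r\,G),\qquad P=\tfrac1n\|A-B\|^2 .
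\]
The joint entropy of $A$ and $B-A+\sqrt r\,G$ is at least $h(A)+h(\sqrt r\,G)$, and at most $nh_r(B)+nh_r(B-A)$. Hence
\begin{equation}\label{eq:sum}
D_r\leqslant C(P/r).
\end{equation}
We start from this inequality at $r=1$ and gradually add weight to $D_s$.

\medskip
\emph{Step 1: A path of Gaussian pairs.} Put $T=t(t-s)(1+1/\beta)\geqslant e(1-s/t)$. We claim that
\begin{equation}\label{eq:q}
T>1-s,\qquad q(\theta):=\theta(\theta-s)(s+2-2\theta)\leqslant sT\quad\text{for }\theta\in[t,1].
\end{equation}
If $s=\frac15$, then $T\geqslant3e/5$ and $q(\theta)\leqslant2(\theta-0.1)^2(1.1-\theta)\leqslant8/27<3e/25$. If $s<\frac15$, then $t>\frac34$. In that case $f(\theta)=(1-s/\theta)(1-(1-s)\theta^2)$ has derivative $s/\theta^2-(1-s)(2\theta-s)<0$ on $[t,1]$. We have $q\leqslant f$, because $3\theta^2-2\theta^3\leqslant1$. Finally, $s(1-s)=f(1)<f(t)=se(1-s/t)\leqslant sT$. This proves \eqref{eq:q}.

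Let $\tau_0=T/(1-s)>1$. For $\theta\in[t,1]$, define $\gamma>0$ and $\eta\geqslant0$ by
\[
1+\frac1\gamma=\frac{T}{\theta(\theta-s)},\qquad
\eta=\frac{(1-\theta)(s+\gamma)}{(\theta-s)(1+\gamma)}=(1-\theta)\Bigl(\frac{s}{\theta-s}+\frac\theta{\tau_0}\Bigr).
\]
As $\theta$ decreases from $1$ to $t\geqslant\frac12$, the weight $\eta$ increases from $0$. At $\theta=t$ we have $\gamma=\beta$. The second part of \eqref{eq:q} says that
\begin{equation}\label{eq:key}
2(1-\theta)\gamma\leqslant s .
\end{equation}

Let $H=D_1+\eta D_s-P/(2\tau_0)$, and let $H^*$ be its supremum over all pairs $(A,B)$ with finite second moments. A superscript $\circ$ denotes the value at the pair $B\sim\cN(0,\gamma I)$, $A=(1+\theta/\gamma)B$. Put $c=\eta/(1+\eta)$, $\tau=(1+\eta)\tau_0$ and $\bar J=(1-c)J_1+cJ_s$. Direct calculation gives
\begin{gather*}
\tau=\frac{\theta(\theta+\gamma)}{\gamma},\qquad c(1-s)=\frac{(1-\theta)(s+\gamma)}{\theta+\gamma},\\
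P^\circ=\frac{\theta^2}{\gamma},\qquad \bar J^\circ=\frac1{\theta+\gamma},\qquad J_s^\circ=\frac1{s+\gamma},\qquad
D_r^\circ=\frac12\log\frac{(\theta+\gamma)^2}{\gamma(r+\gamma)}.
\end{gather*}
This pair is a stationary point of $H$ among the pairs $(aG',bG')$ with $G'$ standard Gaussian and $a,b>0$. Indeed, the two conditions are $a(a-b)=\tau$ and $ab\bar J=1$. Therefore $dH^\circ=D_s^\circ\,d\eta$ along the path. By \eqref{eq:sum}, $H^*$ is finite and $\limsup_{\theta\to1}(H^*-H^\circ)\leqslant0$.

We will show that for each $\theta<1$ some maximizing sequence has $\lim D_s\leqslant D_s^\circ$. Fact (c) then gives $H^*\leqslant H^\circ$ along the whole path. At $\theta=t$ the hypothesis of the lemma is $P\leqslant P^\circ$. So $D_1\leqslant D_1^\circ$ or $D_s\leqslant D_s^\circ$, as required.

\medskip
\emph{Step 2: Conditions at a maximizer.} Fix $\theta<1$. By \eqref{eq:sum} and fact (b), the functional $nH/(1+\eta)-\frac\epsilon2\|A\|^2$ has a maximizer $(A,B)$. As $\epsilon\to0$, these maximizers form a maximizing sequence for $H$, and $\epsilon\|A\|^2\to0$. The numbers $P$, $D_s$, $J_1$ and $J_s$ stay bounded.

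Let $f_r$ be the density of $B+\sqrt r\,G$, and put
\[
\Lambda(b)=-(1-c)\,\E\log f_1(b+G)-c\,\E\log f_s(b+\sqrt s\,G).
\]
This function is smooth and bounded below. Gaussian integration by parts gives $\E\operatorname{tr}\nabla^2\Lambda(B)=n\bar J$. Entropy is at most cross-entropy, so the penalized objective at any $(A',B')$ is at least
\[
h(A')-\E\Bigl[\Lambda(B')+\frac{|A'-B'|^2}{2\tau}+\frac\epsilon2|A'|^2\Bigr],
\]
with equality at $(A,B)$. Thus $(A,B)$ maximizes this expression too. Consequently, $B$ almost surely minimizes $\Lambda(b)+|A-b|^2/(2\tau)$. Also, $-\log f_A(a)$ equals $\min_b[\Lambda(b)+|a-b|^2/(2\tau)]+\frac\epsilon2|a|^2$ up to a constant. It follows that, almost surely,
\[
A=B+\tau\nabla\Lambda(B),\qquad I+\tau\nabla^2\Lambda(B)\succeq0,\qquad \rho_A=(A-B)/\tau+\epsilon A .
\]

The vector $A$ has a density and is a smooth function of $B$, so $B$ has a density. The area formula and Jensen's inequality give
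\[
h(A)-h(B)\leqslant\E\log\det\bigl(I+\tau\nabla^2\Lambda(B)\bigr)\leqslant n\log(1+\tau\bar J).
\]
By Stam's inequality, $J_r\geqslant J_s/(1+(r-s)J_s)$ for $r<s$, and the reverse holds for $r>s$. Integrate over $(0,s)$ and use the last display; then integrate over $(s,\theta)$ and use \eqref{eq:sum}. This gives the two bounds
\begin{align}
D_s&\leqslant\log(1+\tau\bar J)+\tfrac12\log(1-sJ_s),\label{eq:D1}\\
D_s&\leqslant C(P/\theta)+C\bigl((\theta-s)J_s\bigr).\label{eq:D2}
\end{align}

We need two more variations. Multiplying both $A$ and $B$ by $\lambda$ replaces $D_r$ by $D_{r/\lambda^2}$. Differentiation at $\lambda=1$ gives
\begin{equation}\label{eq:scale}
P/\tau=\bar J-c(1-s)J_s+o(1).
\end{equation}
Next add $\sqrt\delta\,(G',\alpha G')$ to $(A,B)$, where $G'$ is an independent standard Gaussian vector and $\alpha=\gamma/(\theta+\gamma)$. The derivative at $\delta=0$ is nonpositive, and $J(A)/n=P/\tau^2+o(1)$. Hence
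\begin{equation}\label{eq:heat}
P/\tau\leqslant\tau\alpha^2\bar J+(1-\alpha)^2+o(1).
\end{equation}

\emph{Step 3: Comparison.} Pass to a convergent subsequence, and let $\Delta$ denote the limiting value minus the Gaussian value. The Gaussian pair satisfies \eqref{eq:D1}--\eqref{eq:heat} with equality. So \eqref{eq:scale} and \eqref{eq:heat} imply
\[
\Delta P\leqslant\tau^2\alpha^2\,\Delta\bar J,\qquad
\Delta\bar J\leqslant\frac{(1-\theta)(s+\gamma)}{\theta+(1-\theta)\gamma}\,\Delta J_s .
\]
If $\Delta J_s\leqslant0$, then $\Delta P\leqslant0$, and \eqref{eq:D2} gives $\Delta D_s\leqslant0$. If $\Delta J_s>0$, bound the concave right side of \eqref{eq:D1} by its tangent plane at the Gaussian values. By \eqref{eq:key},
\[
\Delta D_s\leqslant\theta\,\Delta\bar J-\frac{s(s+\gamma)}{2\gamma}\Delta J_s
\leqslant(s+\gamma)\Bigl(1-\theta-\frac s{2\gamma}\Bigr)\Delta J_s\leqslant0 .
\]
This is the bound required in Step 1.\qed

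\section{Proof of Lemma \ref{lem:code}}\label{app:code}

We use the random binning theorem of Yassaee, Aref and Gohari \cite[Theorem 1]{YAG14}. Let $(S,U_0,\dots,U_K)$ be a discrete memoryless source, and bin the sequences $U_k^n$ independently at random. Suppose that, for each nonempty $\cA$, the total binning rate of the sequences in $\cA$ is less than $H(U_\cA|S)$. Then the bin indices are asymptotically uniform and independent of $S^n$, in expected total variation. Continuous variables are handled by the usual quantization \cite[Section 3.4]{ElGamalKim}. It adds the same offset to each binning rate and, per variable, to each entropy, so we compute with differential entropies.

Omit users of rate zero, and take $U_0=0$ if $R_0+R'=0$. Otherwise let $U_0\sim\cN(0,P_0-\beta_0)$. On a link with a state, let $X_k$ be Gaussian with variance $(e^{2R_k}-1)(1+\beta_k)\leqslant P_k$. In model II, let $X_2\sim\cN(0,P_2)$. Take these variables, the state vector $S$ and the vector $(Z,(B_k))$ to be independent. Set
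\[
X_0=U_0+Z,\qquad U_k=S_k+U_0+Z-B_k,
\]
so that $Y_k=U_k+B_k+X_k+N_k$. Then $I(X_k;Y_k|U_k)\geqslant R_k$, and
\[
r_k:=\tfrac12\log\bigl(2\pi e\cdot e^{2R_k}(1+\beta_k)\bigr)\geqslant h(U_k|Y_k),\qquad
r_0:=h(U_0)-R_0-R'\geqslant h(U_0|Y_0).
\]
Give each $U_k^n$, including $U_0^n$, a bin index $F_k$ of rate $r_k$. Give $U_0^n$ a second index $W_0$ of rate $R_0$. The binning condition for $\{0\}$ is $R'\geqslant0$. For a set $\cA$ of links, the conditions for $\cA\cup\{0\}$ and for $\cA$ are the two bounds in \eqref{eq:c2}. After arbitrarily small reductions of the message rates and powers, and small adjustments of $R'$ and the $r_k$, all inequalities are strict.

Suppose first that $(S^n,(U_k^n),Z^n)$ is i.i.d., that the users have random codebooks, and that receiver $k$ knows $F_k$. By Slepian--Wolf decoding, receiver $0$ recovers $U_0^n$ and hence $W_0$. A receiver with a state recovers $U_k^n$ and then $W_k$. In model II, receiver $2$ is given $F_0$ and decodes $(U_0^n,W_2)$ jointly. A bin contains about $e^{n(R_0+R')}$ typical sequences, so the multiple access conditions are \eqref{eq:c3} and the first bound in \eqref{eq:c1}.

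By the binning theorem, the joint law changes negligibly if instead $W_0$ and the $F_k$ are uniform and independent of $S^n$, and the helper draws its sequences from their conditional law given these indices and $S^n$. A codeword that violates its power constraint is replaced by zero and counted as an error. Fixing good realizations of the binnings, the codebooks, the $F_k$ and the helper's randomness gives a deterministic code.\qed

\section{Proof of Proposition \ref{prop:innerIII}}\label{app:III}

Omit users of rate zero. Lowering the rates preserves \eqref{eq:RIII}, so we may assume $0<j_k<1$. With $\bar\beta_k=1/j_k-1>0$,
\[
\phi_k(t)=e^{2R_k}\frac{1+\bar\beta_k}{t+\bar\beta_k}>1 .
\]
Thus $\Phi$ extends continuously to $[0,1]^K$. Let $\mathbf t$ be a maximizer.

\medskip
\emph{Step 1: Optimality conditions.} Group the users into blocks with equal levels. For a block $\cK$ at level $t$ and $\cA\subseteq\cK$, put $\phi_\cA=\prod_{k\in\cA}\phi_k(t)$. Assign numbers $w$ and $w'$ to each block, from the lowest level upward. The lowest block has $w=0$, each block has
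\[
w'+t=(w+t)\phi_\cK,
\]
and its $w'$ is the $w$ of the next block. Then $\Phi(\mathbf t)-1$ is the $w'$ of the highest block. It increases strictly with the $w'$ of any lower block. No block is at level zero, since raising such a block slightly would make its $w'$ positive.

Fix a block and put $\bar c_k=(w'+t)/(t+\bar\beta_k)$. For a vector $c$, write $c(\cA)=\sum_{k\in\cA}c_k$. Lowering the level of a subset $\cA\subseteq\cK$ by $\delta$ changes $w'$ by
\[
\delta\bigl[\bar c(\cA)-\phi_\cK+\phi_{\cK\setminus\cA}\bigr]+O(\delta^2).
\]
Hence $\bar c(\cA)\leqslant\phi_\cK-\phi_{\cK\setminus\cA}$. If $t<1$, the whole block can also be raised, so equality holds for $\cA=\cK$.

The set function $\cA\mapsto\phi_\cK-\phi_{\cK\setminus\cA}=\phi_\cK(1-1/\phi_\cA)$ is increasing and submodular, and it vanishes at the empty set. Every point of a polymatroid is dominated by a base \cite{Edmonds70}. So there is $c\geqslant\bar c$ that obeys the same inequalities and has $c(\cK)=\phi_\cK-1$. Necessarily $c=\bar c$ if $t<1$. Taking complements gives
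\begin{equation}\label{eq:base}
1+c(\cA)\geqslant\phi_\cA,\qquad\cA\subseteq\cK .
\end{equation}
Define $\beta_k\leqslant\bar\beta_k$ by $t+\beta_k=(w'+t)/c_k$. Since $t=1$ or $\beta_k=\bar\beta_k$,
\begin{equation}\label{eq:vol}
(t+\beta_k)\phi_k(t)=e^{2R_k}(1+\beta_k).
\end{equation}

\emph{Step 2: The Gaussian variables.} For each block, independently of the others, take independent $G_0\sim\cN(0,w'+t)$ and $G_k\sim\cN(0,t+\beta_k)$, $k\in\cK$. Put
\[
A_k=G_k-G_0,\qquad Z_\cK=\E[G_0|(A_k)_{k\in\cK}].
\]
The estimation error has variance $(w'+t)/(1+c(\cK))=w+t$. So $Z_\cK$ has variance $w'-w$, and $A_k+Z_\cK$ has variance $\beta_k-w$.

Let $Z$ be the sum of all $Z_\cK$. Let $B_k$ be $A_k$ plus the variables $Z_\cK$ of its own block and of all lower blocks. Then $Z$ has variance $\Phi(\mathbf t)-1$ and $B_k$ has variance $\beta_k$. Therefore \eqref{eq:c1} holds with $R'=0$.

The variable $B_k-Z$ is $A_k$ minus a function of the higher blocks. Expand the entropy of $(B_k-Z)_{k\in\cA}$ by the chain rule, from the highest block downward, and condition each term on all variables of the higher blocks. This gives
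\[
\det\Sigma_\cA\geqslant\prod_\cK\Bigl[\bigl(1+c(\cA\cap\cK)\bigr)\prod_{k\in\cA\cap\cK}(t_k+\beta_k)\Bigr]
\geqslant\prod_{k\in\cA}e^{2R_k}(1+\beta_k),
\]
where the last step uses \eqref{eq:base} and \eqref{eq:vol}. This is \eqref{eq:c2} with $R'=0$, and Lemma \ref{lem:code} completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{Costa83} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.

\bibitem{Mallik08} S. Mallik and R. Koetter, ``Helpers for cleaning dirty papers,'' in \emph{Proc. Int. ITG Conf. Source and Channel Coding}, 2008.

\bibitem{Sun16} Y. Sun, R. Duan, Y. Liang, A. Khisti, and S. Shamai, ``Capacity characterization for state-dependent Gaussian channel with a helper,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{Kotagiri08} S. P. Kotagiri and J. N. Laneman, ``Multiaccess channels with state known to some encoders and independent messages,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2008.

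\bibitem{Philosof11} T. Philosof, R. Zamir, U. Erez, and A. Khisti, ``Lattice strategies for the dirty multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:0904.1892.

\bibitem{Yang18} W. Yang, Y. Liang, S. Shamai, and H. V. Poor, ``State-dependent Gaussian multiple access channels: New outer bounds and capacity results,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018; arXiv:1705.01640.

\bibitem{DLKS} R. Duan, Y. Liang, A. Khisti, and S. Shamai, ``Parallel Gaussian networks with a common state-cognitive helper,'' arXiv:1404.6472, 2014.

\bibitem{Dikshtein18} M. Dikshtein, R. Duan, Y. Liang, and S. Shamai, ``Parallel Gaussian channels corrupted by independent states with a state-cognitive helper,'' arXiv:1807.03518, 2018.

\bibitem{Marton79} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

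\bibitem{Bergmans74} P. P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, 1974.

\bibitem{Costa85} M. H. M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, 1985.

\bibitem{CNNW} M. H. M. Costa, C. Nair, D. Ng, and Y. N. Wang, ``On the structure of certain non-convex functionals and the Gaussian Z-interference channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020.

\bibitem{Liu22} J. Liu, ``Stability of the Gaussian stationary point in the Han--Kobayashi region for Z-interference channels,'' arXiv:2209.00163, 2022.

\bibitem{PW16} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016; arXiv:1504.04419.

\bibitem{DCT91} A. Dembo, T. M. Cover, and J. A. Thomas, ``Information theoretic inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.

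\bibitem{GengNair14} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{YAG14} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{ElGamalKim} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{Edmonds70} J. Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.

\end{thebibliography}

\end{document}
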